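# Polarons at the superfluid–supersolid transition: Finite energy of an impurity in a one-dimensional dipolar gas beyond the Fröhlich approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Bogoliubov–Fröhlich approximation, the energy of an impurity in a one-dimensional dipolar gas diverges at the superfluid–supersolid transition. Here, this energy is calculated with the nonlinearity of the condensate and all Bloch bands of the impurity retained. Matching upper and lower bounds give a closed expression, which holds on both sides of the transition and is exact in a high-density scaling limit. The energy is finite. The impurity nucleates a piece of supersolid at a nonzero roton gap, and the bulk transition leaves only a singularity with exponent $3/2$ whose amplitude does not depend on the impurity. The Fröhlich Hamiltonian itself is also analyzed. Its exact energy diverges as the inverse roton gap in the superfluid, and it has no thermodynamic limit in the supersolid once the periodic potential and the Umklapp terms are kept.

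## I. INTRODUCTION

An elongated dipolar condensate can develop a periodic density while remaining phase coherent [1–3]. Over a range of densities this supersolid appears continuously, when the roton gap closes [4,5]. An impurity couples to the density, which makes it a natural probe of the transition. Polarons in dipolar superfluids were treated perturbatively in Refs. [6,7], and Ref. [7] pointed out that a soft roton drives even a weakly interacting impurity toward strong coupling. Impurities have also been studied as probes of the Mott transition [8].

Simons, Wouters, and Tempere introduced the supersolid polaron [9]. They derived a Fröhlich Hamiltonian with a periodic background potential, replaced this potential by a Bloch mass, and dropped the Umklapp terms. A variational path integral then gave an upper bound on the energy that diverges at the transition. They noted that Bogoliubov theory must eventually fail there, and left the exact treatment of the periodic potential open. The later calculation of the optical response [10] uses the same approximations.

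In this paper, the energy is determined across the transition without the Bloch-mass approximation and to all orders in the impurity coupling. The main result, Theorem 1, is a finite one-variable formula. It is proved for the extended Gross–Pitaevskii (GP) functional and for a quantum Hamiltonian that adds the leading anharmonicity to the Fröhlich model. Theorems 2 and 3 show what the Fröhlich Hamiltonian gives when it is treated without further approximation, and why the nonlinearity is needed in both phases.

Several ingredients are borrowed. Coupling a GP field to an impurity wave function is the usual description of self-localization [11], and boson repulsion is known to stabilize Bose polarons [12]. Amplitude equations are standard in pattern formation [13], and the energy of a locally pinned order parameter is familiar from surface critical phenomena [14]. Self-consistent Mathieu functions occur in the bosonic Hamiltonian mean-field model [15]. The lower bound in Theorem 2 adapts the method of Lieb and Thomas [16]; see Ref. [17] for strong coupling with regular interactions.

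Section II defines the models. Section III treats the condensate without impurity. The energy and radius of the polaron are derived in Sec. IV, and Sec. V concludes. Two appendices contain the Bloch-band estimates and the proof of Theorem 2.

## II. POLARON HAMILTONIAN NEAR THE TRANSITION

We set $\hbar=m_B=1$ and measure lengths in the transverse oscillator length $l_\perp$. On a ring of length $L$, the grand-canonical extended GP energy is [5,9]
$$
\Omega[\psi]=\int dz\Big[\tfrac12|\psi'|^2+(E_t-\mu)|\psi|^2+\tfrac12|\psi|^2\,V|\psi|^2+\tfrac25\gamma|\psi|^5\Big].\tag{1}
$$
Here $E_t$ is the transverse energy and $\gamma$ is the Lee–Huang–Yang coefficient. A function of momentum, such as the dipolar interaction $V(q)$, acts by multiplication in Fourier space. The impurity has mass $m_I$ and feels the potential $V_{IB}|\psi|^2$. The chemical potential and the transverse widths are bulk parameters, and are the same with and without the impurity.

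Let $n$ be the density of the uniform stationary solution, and write $\psi=\sqrt n(1+f)$ with $f$ real. Then $\Omega[\psi]-\Omega[\sqrt n]=nF[f]$, where for $f>-1$
$$
F=\tfrac12\langle f,Df\rangle+\langle f^2,Tf\rangle+\tfrac12\langle f^2,Rf^2\rangle+\tfrac25\Gamma\int f^5dz\tag{2}
$$
exactly. Here $\Gamma=\gamma n^{3/2}$ and
$$
D=q^2+4nV(q)+6\Gamma,\qquad T=2nV(q)+4\Gamma,\qquad R=nV(q)+4\Gamma .
$$
The Bogoliubov dispersion is $\omega_q=\tfrac12|q|\sqrt{D(q)}$. Three assumptions are made, uniformly near the critical point.

(i) $V$ and $V_{IB}$ are even, bounded, and Lipschitz, and $V$ is smooth with bounded second derivative away from $q=0$. This holds for the potentials of Ref. [9].

(ii) Only the roton, at momentum $k$, becomes soft:
$$
D(k+p)=r+\kappa p^2+O(|p|^3),\qquad\kappa>0.\tag{3}
$$
Outside any fixed neighborhood of $\pm k$, $D\ge c(1+q^2)$ for small $|r|$. In addition, $V_{IB}(k)\ne0$.

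(iii) The quartic coefficient is positive:
$$
u=4\Lambda(0)+2\Lambda(2k)>0,\qquad \Lambda=R-S^2/D,\qquad S(q)=T(q)+2T(k).\tag{4}
$$

Conditions (ii) and (iii) are the Landau conditions for a continuous transition at fixed $\mu$. The superfluid has $r>0$ and roton gap $\Delta=k\sqrt r/2$, and the supersolid has $r<0$.

Impurity energies are measured from $nV_{IB}(0)$. Let $E_I[f]$ be the lowest eigenvalue of $\hat p^2/2m_I+nV_{IB}(2f+f^2)$. The polaron energy in GP theory is
$$
E_{\rm GP}=\min_f\{nF[f]+E_I[f]\}-\min_f nF[f].\tag{5}
$$
The minima are taken over $|f|\le s_0$, with a small constant $s_0$ fixed in Sec. III. This excludes distant branches such as self-bound droplets. The constraint turns out to be inactive at the minimizers.

Quantum fluctuations of the density are included in a second model,
$$
\hat H=\frac{\hat p^2}{2m_I}+\sum_{q\ne0}\Big[\frac{q^2}{8n}|\hat\pi_q|^2+\frac n2D(q)|\hat f_q|^2\Big]+2n(V_{IB}\hat f)(\hat z_I)+\frac{nu}2\int|\hat A|^4dz .\tag{6}
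$$
Here $\hat\pi$ is conjugate to $\hat f$, and $\hat Ae^{ikz}$ is the part of $\hat f$ with $|q-k|\le n^{-2/9}$. For $r>0$, omitting the last term gives the superfluid Fröhlich Hamiltonian of Ref. [9]. That term is the anharmonicity derived in Sec. III. We write $E_Q$ for the shift of the ground-state energy of Eq. (6) caused by the impurity.

Both energies are studied in the scaling limit
$$
\eta=n^{-1/3}\to0,\qquad r=\eta^2\tilde r,\qquad V_{IB}(q)=\eta^2v(q),\qquad L=\ell/\eta .\tag{7}
$$
The quantities $\tilde r$, $v$, $m_I$, and $\ell\ge1$ are fixed, $nV$ and $\Gamma$ tend to their critical values, and $L$ is rounded to a whole number of periods $2\pi/k$. The limit $\ell\to\infty$ is taken afterwards. For the density $n=2386$ of Ref. [9], $\eta\approx0.07$ and $\eta^2\approx0.006$. The coupling used there is of order $a_s^{(IB)}/l_\perp=0.004$, so it lies in this regime.

Below, $C$ and $c$ are positive constants independent of $\eta$. Subscripts indicate dependence on $\ell$ or on a cutoff $\delta$. The norm $\|\cdot\|$ is the $L^2$ norm, and $\|h\|_{H^1}^2=\|h\|^2+\|h'\|^2$. For $L\ge1$, $\max|h|\le C\|h\|_{H^1}$.

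## III. ORDER PARAMETER AND PINNING ENERGY, WITHOUT IMPURITY

### A. Reduction to the order parameter

Fix a small $\delta<k/8$. Let $0\le\chi(p)\le1$ be smooth, equal to one for $|p|\le\delta/2$ and to zero for $|p|\ge\delta$. Define
$$
Ae^{ikz}=\chi(q-k)f,\qquad f_1=Ae^{ikz}+\text{c.c.},\qquad h=f-f_1,\qquad h_A=-\frac SDf_1^2,
$$
and
$$
s=\max|f|,\qquad M=\|A'\|^2+\int|A|^4dz,\qquad N=M+\|h-h_A\|_{H^1}^2 .
$$
We compare $F$ with the Ginzburg–Landau functional
$$
\mathcal G[A]=\int\big[\kappa|A'|^2+P(|A|)\big]dz,\qquad P(a)=ra^2+\tfrac u2a^4 .
$$

**Lemma 1.** For $s\le1$ and small $|r|$,
$$
F\ge\mathcal G[A]-C\delta M+c_\delta(N-M)-C_\delta sN.\tag{8}
$$
If $A$ contains only momenta $|p|\le\delta/2$ and $h=h_A$, then $|F-\mathcal G[A]|\le(C\delta+C_\delta s)M$.

*Proof.* The smooth cutoff is a convolution with an integrable kernel, so $|f_1|$, $|f_1'|$, and $|h|$ are at most $C_\delta s$. The momenta of $f_1^2$ lie within $2\delta$ of $0$ or $\pm2k$. Hence $f_1^2$ and $h_A$ have $H^1$ norms at most $C\sqrt M$, and $\|h\|_{H^1}\le C\sqrt N$. It follows that
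$$
f^2=f_1^2+y,\qquad y=(2f_1+h)h,\qquad \|y\|_{H^1}\le C_\delta s\sqrt N.\tag{9}
$$

In the quadratic term of Eq. (2), Eq. (3) gives
$$
\tfrac12\langle f_1,Df_1\rangle=r\|A\|^2+[\kappa+O(\delta)]\|A'\|^2 .
$$
The cross term $\langle f_1,Dh\rangle$ is nonnegative, because $D>0$ wherever $\chi(1-\chi)\ne0$.

In the cubic term, $\langle f_1^2,Tf_1\rangle=0$ by momentum conservation. The Lipschitz property gives $\|[T-T(k)]f_1\|\le C\|A'\|$. With Eq. (9),
$$
\langle f^2,Tf\rangle=\langle f_1^2,Th\rangle+T(k)\langle y,f_1\rangle+O_\delta(sN)=\langle Sf_1^2,h\rangle+O_\delta(sN).
$$
The quartic term is $\tfrac12\langle f_1^2,Rf_1^2\rangle+O_\delta(sN)$, and $|\int f^5|\le s\|f^2\|^2=O_\delta(sN)$.

Completing the square in $h$,
$$
\tfrac12\langle h,Dh\rangle+\langle Sf_1^2,h\rangle+\tfrac12\langle f_1^2,Rf_1^2\rangle
=\tfrac12\langle h-h_A,D(h-h_A)\rangle+\tfrac12\langle f_1^2,\Lambda f_1^2\rangle .
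$$
The function $h-h_A$ has no momenta within $\delta/2$ of $\pm k$, so the first term on the right is at least $c_\delta(N-M)$. The three parts of $f_1^2=2|A|^2+(A^2e^{2ikz}+\text{c.c.})$ have disjoint momenta, so the second term is $\tfrac12[u+O(\delta)]\int|A|^4$. This proves Eq. (8). For the special states in the lemma, the cross term and the square both vanish. ∎

For $\delta$ below some $\delta_0$ and $s$ below some $s_\delta$, the errors in Eq. (8) can be absorbed:
$$
F\ge r\|A\|^2+cM+c_\delta(N-M).\tag{10}
$$
The constant $s_0$ in Eq. (5) is chosen as $s_{\delta_0}$.

### B. Pinning energy

The minimum $P_\infty$ of $P$ is attained at $a_\infty=0$ for $r\ge0$ and at $a_\infty=\sqrt{-r/u}$ for $r<0$. The excess energy of a profile is $I[A]=n(\mathcal G[A]-LP_\infty)$.

Suppose that $|A|$ takes the values $a$ and $a_1$ at two points of the ring. On each of the two arcs joining them, use
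$$
\kappa|A'|^2+P-P_\infty\ge2\sqrt{\kappa(P-P_\infty)}\,\big||A|'\big| .
$$
This gives
$$
I[A]\ge W(a)-W(a_1),\qquad W(a)=4n\Big|\int_{a_\infty}^a\sqrt{\kappa[P(b)-P_\infty]}\,db\Big|.\tag{11}
$$
With $\beta=\tfrac23n\sqrt{2\kappa u}$, the integral is
$$
W(a)=\beta\begin{cases}(a^2+2r/u)^{3/2}-(2r/u)^{3/2},&r\ge0,\\[2pt](a-a_\infty)^2(a+2a_\infty),&r\le0.\end{cases}\tag{12}
$$
On the line, and for $a>a_\infty$, the energy $W(a)$ is attained by the solution of $\kappa A'^2=P-P_\infty$ with $A(0)=a$:
$$
A(z)=\begin{cases}\sqrt{2r/u}\,\big/\sinh\big[\sqrt{r/\kappa}\,(|z|+z_0)\big],&r>0,\\[2pt]
\sqrt{2\kappa/u}\,\big/(|z|+z_0),&r=0,\\[2pt]
a_\infty\coth\big[\sqrt{-r/2\kappa}\,(|z|+z_0)\big],&r<0.\end{cases}\tag{13}
$$
The length $z_0$ is fixed by $A(0)=a$.

## IV. POLARONIC ENERGY AND POLARON RADIUS

### A. Energy across the transition

Let $E_R=k^2/2m_I$, and let $e(x)$ be the bottom of the spectrum of $\hat p^2/2m_I+x\cos kz$. It equals $(E_R/4)\,\mathsf a_0(2x/E_R)$, where $\mathsf a_0$ is the lowest Mathieu characteristic value. The properties of $e$ needed below are collected in Appendix A. A modulation of amplitude $a$ produces a lattice of amplitude $x=Ga$, with $G=4n|V_{IB}(k)|$.

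**Theorem 1.** Assume (i)–(iii). In the limit (7), followed by $\ell\to\infty$, both $E_{\rm GP}$ and $E_Q$ converge to
$$
\boxed{\,E=\min_{a\ge0}\big[\,W(a)+e(Ga)\,\big]\,}\tag{14}
$$
for either sign of $r$ and for $r=0$.

Since $\beta\propto\eta^{-3}$, $G\propto\eta^{-1}$, and $a\propto\eta$, the right-hand side does not depend on $\eta$. It is evaluated with the critical values of $k$, $\kappa$, and $u$.

*Proof. Step 1: the impurity potential.* Write
$$
nV_{IB}(2f+f^2)=2nV_{IB}(k)f_1+\big\{2n[V_{IB}-V_{IB}(k)]f_1+2nV_{IB}h+nV_{IB}f^2\big\}.
$$
By assumption (i) and Eq. (9), the term in braces has $H^1$ norm at most $C_\delta\eta^{-1}\sqrt N$. It is therefore bounded everywhere by $C_\delta\sqrt{\eta\,nN}$.

*Step 2: the size of the minimizers.* The maximum of $|A|^3$ exceeds its mean by at most $3\int|A|^2|A'|$. Thus $\max|A|^3\le(M/L)^{3/4}+3M$, and
$$
\max|A|\le C\eta\,[1+(nM)^{1/3}] .
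$$
The Cauchy–Schwarz inequality gives $n|r|\|A\|^2\le C_\ell\sqrt{nM}$. Combining these bounds with Eq. (10) and Step 1,
$$
nF+E_I\ge c\,nM+c_\delta\,n(N-M)-C_\ell\big(1+\sqrt{nM}\big)-C_\delta\sqrt{\eta\,nN}.
$$
The same bound holds without $E_I$. The state $f=0$ has zero energy, so for small $\eta$ the minimizers in Eq. (5) satisfy
$$
nM\le C_\ell,\qquad nN\le C_{\ell,\delta}.\tag{15}
$$
At $\delta=\delta_0$ this gives $s\le2\max|A|+C\sqrt N=O(\eta)$. The constraint in Eq. (5) is therefore inactive. Moreover, Eq. (15) now holds for every $\delta\le\delta_0$ once $\eta$ is small enough.

*Step 3: reduction.* By Eq. (15), the term in braces in Step 1 is $O(\eta^{1/2})$. The envelope $g=2nV_{IB}(k)A$ is bounded and has $\|g'\|=O(\eta^{1/2})$. Lemma 2 of Appendix A, with $w=\eta^{-1/5}$, gives
$$
E_I[f]=e(G\max|A|)+O(\eta^{2/5}).
$$
Together with Eq. (8),
$$
nF+E_I\ge n\mathcal G[A]+e(G\max|A|)-C_\ell\,\delta-o(1).
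$$

For the reverse bound, take $A(z)=\eta\tilde A(\eta z)$, with $\tilde A$ a trigonometric polynomial, and $h=h_A$. The second part of Lemma 1 gives equality up to $O(\delta)+o(1)$. Such polynomials are dense in $H^1$, and the right-hand side is continuous in that norm.

The same reasoning gives $\min nF=nLP_\infty+o(1)$. Letting $\eta\to0$ and then $\delta\to0$,
$$
E_{\rm GP}=\min_A\big\{I[A]+e(G\max|A|)\big\}+o(1).\tag{16}
$$
In terms of $\tilde A$, this is an $\eta$-independent problem on a ring of length $\ell$.

*Step 4: the long ring.* Restricting the profile (13) to $|z|\le L/2$ shows that the minimum in Eq. (16) is at most $E$. Amplitudes $a<a_\infty$ need not be tried, since $a_\infty$ gives a lower value in Eq. (14).

Conversely, take a minimizer and put $a=\max|A|$. At some point its amplitude $a_1$ satisfies $nL[P(a_1)-P_\infty]\le I$. This implies $W(a_1)\le C(1+I)$, so Eq. (11) gives $W(a)\le C(1+I)$. Also $I\le Ga$, because the minimum is nonpositive and $e(x)\ge-|x|$. Since $W$ grows as $a^3$, $I$ is bounded uniformly in $\ell$. Therefore $W(a_1)\to0$ as $\ell\to\infty$, and Eq. (11) gives the lower bound $E$.

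*Step 5: the quantum Hamiltonian.* Call the modes with $||q|-k|\le\eta^{2/3}$ soft. The remaining modes are harmonic and couple only to the impurity. In their vacuum they give no energy shift. By completing the square, they can lower the energy by at most
$$
\frac1L\sum_{q\ \text{not soft}}\frac{2nV_{IB}(q)^2}{D(q)}\le C\eta\,\eta^{-2/3}=C\eta^{1/3}.
$$

For a lower bound, drop the nonnegative terms $|\hat\pi_q|^2$ of the soft modes. The field then becomes a classical parameter, with energy $n\mathcal G[A]+O(\eta^{2/3})nM$. Steps 1–3 apply with $N=M$, and no restriction on $s$ is needed.

For an upper bound, center a Gaussian of variance $1/(n\eta^{2/3})$ on each soft coordinate of the trial field of Step 3. There are $O(\ell\eta^{-1/3})$ such coordinates, and each adds $O(\eta^{2/3})$ to the quadratic energy. The variance of $A(z)$ is $O(1/n)$, so the quartic energy rises by $O(L\eta^2)$. The linear coupling to the impurity is unchanged. The total excess is $O(\ell\eta^{1/3})$.

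Both bounds also hold without the impurity. Hence Eq. (16) holds for $E_Q$, and Step 4 completes the proof. ∎

### B. Behavior of the energy

By Eq. (12), $W$ is strictly convex as a function of $a^2$. Appendix A shows that $e(Ga)$ is also convex in $a^2$. The minimizer $a_*$ of Eq. (14) is therefore unique and varies continuously with $r$, so the polaron has no first-order jump.

*Onset in the superfluid.* For $r>0$, the slope of $W+e$ with respect to $a^2$ at $a=0$ is $2n\sqrt{\kappa r}-G^2/2E_R$. Thus $a_*>0$ and $E<0$ precisely when
$$
\Delta<\Delta_c=\frac{4m_I\,nV_{IB}(k)^2}{k\sqrt\kappa}.\tag{17}
$$
Below this gap, the impurity binds to a crystallite of its own making while the bulk is still uniform.

*At the transition.* The energy $E_c=\min_a[\beta a^3+e(Ga)]$ is finite. The bounds $e(x)\ge-x^2/2E_R$ and $e(x)\ge-|x|$ give
$$
0>E_c\ge-\min\Big\{\frac{G^6}{54\beta^2E_R^3},\ \frac{2G^{3/2}}{\sqrt{27\beta}}\Big\}.\tag{18}
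$$
By Eq. (A1), the first expression is asymptotically exact for $G^3\ll\beta E_R^2$ and the second for $G^3\gg\beta E_R^2$.

Let $a_c$ be the minimizer at $r=0$, which is nondegenerate. Expanding Eq. (12) around it gives
$$
E=E_c+\frac{3\beta a_c}{u}\,r+\beta\Big|\frac ru\Big|^{3/2}\times\begin{cases}-2\sqrt2,&r>0\\ +2,&r<0\end{cases}\;+\,O(r^2).\tag{19}
$$
The energy and its slope are continuous. The singular term depends on neither the mass nor the coupling of the impurity, and its amplitude ratio is $-\sqrt2$.

*In the supersolid.* The bottom of the Bloch band of the undeformed crystal is $e(Ga_\infty)$. The polaronic energy as defined in Ref. [9] is therefore $E_{\rm pol}=E-e(Ga_\infty)$, which is also finite at the transition. For $a_\infty\gg a_c$, one has $W\simeq3\beta a_\infty(a-a_\infty)^2$ and
$$
E_{\rm pol}\simeq-\frac{[G\,e'(Ga_\infty)]^2}{12\beta a_\infty}.\tag{20}
$$
This is dressing by the amplitude mode. It comes from momentum transfers near $\pm k$, outside the zone retained in Ref. [9].

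### C. Polaron radius

The dressing cloud of the limiting problem is Eq. (13) with $A(0)=a_*$. At the transition it is $a_c/(1+|z|/z_0)$, with the finite half-width
$$
z_0=\frac{\sqrt{2\kappa/u}}{a_c}\propto n^{1/3}.\tag{21}
$$
The cloud thus covers many lattice periods.

The impurity itself is also spread out. Let $\phi$ be its normalized wave function at the minimum of Eq. (5). Appendix A shows that $\max|\phi|\to0$ in the limit (7). The probability of finding it in any one period therefore tends to zero, and it is not localized to a single droplet in this regime. This does not exclude such localization in a very deep lattice at fixed $\eta$.

### D. Comparison with the Fröhlich approximation

Let $E_F$ be the exact ground-state energy of the Fröhlich Hamiltonian. For the infinite superfluid, keep the shape of $V_{IB}$ fixed and define
$$
\alpha=nV_{IB}(k)^2,\qquad \lambda=\frac{2\alpha}{\sqrt{\kappa r}}=\frac{E_R\Delta_c}{2\Delta},\qquad \mathcal E(\lambda)=\min_x\Big[\frac{x^2}{4\lambda}+e(x)\Big].
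$$
The function $\mathcal E$ is the limit $u\to0$ of Eq. (14). It vanishes for $\lambda\le E_R/2$.

**Theorem 2.** Fix $\lambda_0>0$. For $\alpha\le1$, $\lambda\ge\lambda_0$, and small $r>0$,
$$
|E_F-\mathcal E(\lambda)|\le C\alpha^{1/2}\lambda^{1/4}.\tag{22}
$$

The proof is in Appendix B. At fixed coupling, Eqs. (22) and (A1) give
$$
E_F=-\lambda+\sqrt{E_R\lambda}+O(\lambda^{1/4})\qquad(\Delta\to0).
$$
The exact Fröhlich energy therefore diverges as $1/\Delta$, whereas second-order perturbation theory gives only $-(\Delta_c/\pi)\ln(1/\Delta)$. Theorem 1 shows that the quartic term removes this divergence.

In the supersolid the failure is not confined to the transition. Let $\psi_0$ be a smooth, positive, stable, periodic stationary solution of Eq. (1), with $\rho_0=\psi_0^2=\sum_l\rho_le^{ilk_sz}$. Assume that $U=V_{IB}\rho_0$ is not constant. Consider the full Fröhlich Hamiltonian, Eq. (10) of Ref. [9], including $U$ and all Umklapp terms.

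**Theorem 3.** On rings containing a whole number of periods,
$$
\limsup_{L\to\infty}\frac{E_F}{L}\le-\frac{\max|U'|^2}{4\pi^2B},\qquad
B=\overline{\psi_0'^2}+\frac12\sum_{l\ne0}(lk_s)^2|\rho_l|^2V''(lk_s).\tag{23}
$$
The bar denotes a spatial average. Stability implies $B\ge0$, and for $B=0$ the bound is $-\infty$.

*Proof.* Take an impurity state $\phi$ of compact support and a coherent state with real field displacement $y(z)$. The energy is
$$
\langle y,\mathcal Ly\rangle+\langle\phi|\,\hat p^2/2m_I+U+2V_{IB}(\psi_0y)\,|\phi\rangle,
$$
where
$$
\mathcal Ly=\big(-\tfrac12\partial_z^2+E_t-\mu+V\rho_0+4\gamma\psi_0^3\big)y+2\psi_0V(\psi_0y).
$$
Translation invariance gives $\mathcal L\psi_0'=0$.

Choose $y=\xi\psi_0'$ with $\xi=d\cos qz$ and $q=2\pi/L$. This involves only modes of nonzero quasimomentum. Subtracting $\langle\xi^2\psi_0',\mathcal L\psi_0'\rangle=0$,
$$
\langle y,\mathcal Ly\rangle=\tfrac12\int\xi'^2\psi_0'^2\,dz+\tfrac12\big[\langle\xi\rho_0',V\xi\rho_0'\rangle-\langle\xi^2\rho_0',V\rho_0'\rangle\big]=\frac{\pi^2d^2}{L}[B+o(1)].
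$$
In the last step, the bracket was evaluated as
$$
\tfrac14Ld^2\sum_l(lk_s)^2|\rho_l|^2\,[V(lk_s+q)+V(lk_s-q)-2V(lk_s)] .
$$
On the support of $\phi$, $2V_{IB}(\psi_0y)=d\,[U'+o(1)]$. Minimizing over $d$ gives $-L\langle U'\rangle_\phi^2/(4\pi^2B)+o(L)$. Finally, concentrate $\phi$ near a maximum of $|U'|$. ∎

The cause is simple. A long-wavelength displacement $d$ of the crystal costs an energy of order $d^2/L$. The Fröhlich vertex replaces the bounded potential $U(z+d)$ by $U(z)+dU'(z)$, which the impurity can lower without limit. The periodic potential therefore cannot be incorporated exactly within the Fröhlich approximation in the thermodynamic limit. Equations (5) and (6) do not linearize in $d$.

## V. CONCLUSION AND OUTLOOK

The energy of an impurity near the one-dimensional superfluid–supersolid transition has been obtained in closed form, with all Bloch bands and the nonlinearity of the condensate included. The divergence of the Fröhlich model is replaced by a continuous self-trapping onset at the gap $\Delta_c$ and a weak $|r|^{3/2}$ singularity at the bulk transition. Both could be sought by radio-frequency spectroscopy.

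Theorem 1 concerns the two models of Sec. II, in the stated order of limits. It is not a derivation from the many-body Hamiltonian, and it omits anharmonic couplings to the zero-point motion of noncritical modes beyond the Lee–Huang–Yang term. Some error bounds decrease only as $\eta^{1/3}$, and the accuracy at finite density has not been tested numerically. Equation (14) provides a benchmark for such a test with GP or Monte Carlo calculations.

## APPENDIX A: BOTTOM OF THE BLOCH BAND

The function $e(x)$ is even, analytic, and concave, so it decreases with $|x|$. It satisfies $e(x)\ge-|x|$. Its small- and large-$x$ expansions are [18]
$$
e(x)=-\frac{x^2}{2E_R}+\frac{7x^4}{32E_R^3}+\dots,\qquad e(x)=-x+\sqrt{E_Rx/2}+O(E_R).\tag{A1}
$$

To show convexity in $x^2$, consider a classical plane-rotor chain with weight $\exp[K\sum_i\cos(\theta_i-\theta_{i+1})+t\sum_i\cos\theta_i]$ and $K>0$. By the Lee–Yang theorem for two-component ferromagnets [19], its partition function $Z(t)$ has only imaginary zeros. Since $Z$ is even and of exponential type, $Z(t)=Z(0)\prod_j(1+t^2/t_j^2)$ with real $t_j$. Hence $\ln Z$ is concave in $t^2$.

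Put $K=1/(2E_R\tau)$ and $t=x\tau$. The normalized transfer operator is then a Trotter step of length $\tau$ for $-E_R\partial_\theta^2-x\cos\theta$. For a long chain and $\tau\to0$, the quantity $-\tau^{-1}\ln[Z(t)/Z(0)]$ per site tends to $e(x)$. Thus $e$ is convex in $x^2$, and in particular $e(x)\ge-x^2/2E_R$.

**Lemma 2.** Let $g$ be periodic with $|g|\le C$, and let $1\le w\le L/4$. The lowest eigenvalue of $\hat p^2/2m_I+(ge^{ikz}+\text{c.c.})$ is
$$
e(2\max|g|)+O\big(w^{-2}+\|g'\|\sqrt w\big).
$$

*Proof.* Choose a partition $\sum_j\chi_j^2=1$ with supports of length $w$, at most two overlapping at any point, and $|\chi_j'|\le C/w$. For $\phi_j=\chi_j\phi$, the sum of the energies of the $\phi_j$ differs from the energy of $\phi$ by $O(w^{-2})$.

On each support, the potential is within $C\|g'\|\sqrt w$ of a pure cosine of amplitude $x_j\le2\max|g|$. Let $\varphi_j>0$ be the periodic ground state of that cosine. The energy of $\phi_j$ in the cosine is
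$$
e(x_j)\|\phi_j\|^2+\frac1{2m_I}\int\varphi_j^2\,\big|(\phi_j/\varphi_j)'\big|^2dz .\tag{A2}
$$
Summing over $j$ gives the lower bound. For the upper bound, use a single cutoff times the periodic ground state, centered at the maximum of $|g|$. ∎

For the minimizer of Eq. (5), the lower bound is attained up to $o(1)$. The integrals in Eq. (A2) therefore sum to $o(1)$. The $\varphi_j$ are uniformly bounded above and away from zero, and $\max|b|^2\le2\|b\|\|b'\|$ for $b=\phi_j/\varphi_j$. Hence $\max|\phi|\to0$, as used in Sec. IV C.

## APPENDIX B: PROOF OF THEOREM 2

The Hamiltonian is
$$
\hat H_F=\frac{\hat p^2}{2m_I}+\int dq\,\Big[\omega_q\hat b_q^\dagger\hat b_q+\sqrt{j_q\omega_q}\,\big(\hat b_qe^{iq\hat z_I}+\text{H.c.}\big)\Big],\qquad j_q=\frac{nV_{IB}(q)^2}{\pi D(q)}.
$$
Near the roton, $j_{k+p}=\alpha[1+O(|p|)]/[\pi(r+\kappa p^2)]$. For the window $|q-k|\le p_0$ with small $p_0$, this gives
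$$
J=\int j_q\,dq=\frac\lambda2+O\Big(\frac\alpha{p_0}+\alpha|\ln r|\Big),\qquad \int j_qp^2dq\le C\alpha p_0,\qquad \int j_q\omega_q\,dq\le C\alpha|\ln r|.\tag{B1}
$$
Outside the two windows at $\pm k$, $\int j_q\,dq\le C\alpha/p_0$.

Minimizing over $x$ first shows that
$$
\mathcal E(\lambda)=\min_\varphi\big[\langle\hat p^2\rangle/2m_I-\lambda\langle\cos kz\rangle^2\big]
$$
over periodic states $\varphi$. Thus $\mathcal E$ is Lipschitz with constant one.

*Upper bound.* The best coherent state for an impurity wave function $\phi$ gives
$$
E_F\le\frac{\langle\hat p^2\rangle}{2m_I}-\int j_q\,|\langle e^{iqz}\rangle|^2dq .
$$
Take $\phi=\varphi(z)\,w^{-1/2}\chi(z/w)$. Here $\varphi$ is the even periodic minimizer with mean square one. The function $\chi$ is real, even, normalized, and rapidly decaying, with momenta in $[-1,1]$.

For $w\ge4/k$, the state is normalized and its kinetic energy exceeds that of $\varphi$ by $C/w^2$. For $|p|\le1/w$,
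$$
|\langle e^{i(k+p)z}\rangle|^2\ge\langle\cos kz\rangle_\varphi^2\,(1-Cw^2p^2).
$$
Using Eq. (B1) with $p_0=1/w$, and taking $w$ to be a large multiple of $\alpha^{-1/3}$,
$$
E_F\le\mathcal E(\lambda)+C\big(\alpha^{2/3}+\alpha|\ln r|\big).
$$

*Lower bound.* Completing the square for the modes outside the windows costs $C\alpha/p_0$. Localizing the impurity as in Lemma 2 costs $C/w^2$, and by translation invariance we may take $|z|\le w$.

In the windows, write $e^{iqz}=e^{\pm ikz}+e^{\pm ikz}(e^{ipz}-1)$. Combine the second part with a fraction $\theta$ of the field energy and complete the square. By Eq. (B1), this costs $C\alpha p_0w^2/\theta$.

The remaining coupling is $e^{ikz}(\hat Q_++\hat Q_-^\dagger)+\text{H.c.}$, where $\hat Q_\pm=\int\sqrt{j_q\omega_q}\,\hat b_q\,dq$ over the window at $\pm k$. By the Cauchy–Schwarz inequality, the remaining field energy is at least $(1-\theta)\sum_\pm\hat Q_\pm^\dagger\hat Q_\pm/J$. Reordering to $\hat Q_\pm\hat Q_\pm^\dagger$ costs $C\alpha|\ln r|/J$.

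An antinormally ordered operator is an average of its symbol over coherent states. We may therefore replace $\hat Q_\pm$ by numbers $Q_\pm$ and minimize over them. The lattice amplitude is $x=2|Q_++Q_-^*|$, and $|Q_+|^2+|Q_-|^2\ge x^2/8$. The minimum is thus at least $\mathcal E(2J/(1-\theta))$. Provided $\theta\le1/2$ and $J$ is comparable to $\lambda$,
$$
E_F\ge\mathcal E(\lambda)-C\Big[\theta\lambda+\frac{\alpha p_0w^2}\theta+\frac1{w^2}+\frac\alpha{p_0}+\alpha|\ln r|\Big].
$$

Choose $p_0=\alpha^{1/2}\lambda^{-1/4}$, $w=\alpha^{-1/4}\lambda^{-1/8}$, and $\theta=p_0\lambda^{-1/2}$. Since $\alpha/\lambda\propto\sqrt r$, both $p_0$ and $\theta$ are $O(r^{1/8})$, and $2J/\lambda\to1$. The first four errors all equal $\alpha^{1/2}\lambda^{1/4}$. The logarithmic error and the error of the upper bound are at most a constant times this. This proves Eq. (22). ∎

## References

[1] L. Tanzi et al., Phys. Rev. Lett. **122**, 130405 (2019).

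[2] F. Böttcher et al., Phys. Rev. X **9**, 011051 (2019).

[3] L. Chomaz et al., Phys. Rev. X **9**, 021012 (2019).

[4] P. B. Blakie, D. Baillie, L. Chomaz, and F. Ferlaino, *Supersolidity in an elongated dipolar condensate*, arXiv:2004.12577.

[5] T. Ilg and H. P. Büchler, Phys. Rev. A **107**, 013314 (2023).

[6] B. Kain and H. Y. Ling, Phys. Rev. A **89**, 023612 (2014).

[7] L. A. Peña Ardila and T. Pohl, J. Phys. B **52**, 015004 (2018).

[8] M. Čufar et al., *Scale invariance of the polaron energy at the Mott-superfluid critical point*, arXiv:2604.17824.

[9] L. H. A. Simons, M. Wouters, and J. Tempere, *Polarons in supersolids: Path-integral treatment of an impurity in a one-dimensional dipolar supersolid*, arXiv:2407.03505.

[10] L. H. A. Simons, R. Klemt, T. Pfau, M. Wouters, and J. Tempere, *Optical response of the supersolid polaron*, arXiv:2502.21018.

[11] F. M. Cucchietti and E. Timmermans, Phys. Rev. Lett. **96**, 210401 (2006).

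[12] R. Schmidt and T. Enss, *Self-stabilized Bose polarons*, arXiv:2102.13616.

[13] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[14] T. C. Lubensky and M. H. Rubin, Phys. Rev. B **12**, 3885 (1975); J. W. Cahn, J. Chem. Phys. **66**, 3667 (1977).

[15] P.-H. Chavanis, arXiv:1012.3284; R. Plestid and D. H. J. O'Dell, arXiv:1810.02420.

[16] E. H. Lieb and L. E. Thomas, Commun. Math. Phys. **183**, 511 (1997).

[17] K. Myśliwy and R. Seiringer, J. Stat. Phys. **186**, 5 (2022).

[18] *NIST Digital Library of Mathematical Functions*, Secs. 28.6 and 28.8.

[19] E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981).
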